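\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\hx}{\hat x}
\newcommand{\hO}{\hat\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\n}{\mathbf n}
\newcommand{\p}{\partial}

\begin{document}

\title{Many-body forces of the nonlinear Poisson-Boltzmann equation\\ are sums of central repulsions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonlinear Poisson-Boltzmann equation around $N$ like-charged bodies, in free space or in a charged slit or cylindrical pore. Repulsion was known for a mirror-symmetric pair, and three-body interactions are known to be attractive. We prove that the exact $N$-body forces (in a pore, their components along the pore) are sums of central, reciprocal and strictly repulsive pair forces. This holds for spheres of any radii, at any separation and for any Debye length, when they are held at a common potential, or when they carry fixed charges and have the permittivity of the solvent. For a common potential and a symmetric electrolyte, each pair force is that of the isolated pair multiplied by a factor in $(0,1]$. Thus many-body effects can weaken the repulsions of the Derjaguin, Landau, Verwey and Overbeek (DLVO) theory but never reverse them, and the double layer forces have no bound state. For bodies of arbitrary shape a similar decomposition holds between material points, with a kernel lying between two Yukawa kernels. For insulating bodies (Neumann condition) the latter result is true for thin double layers and false for thick ones. The proofs rest on an exact identity for a nonlinear system posed in two more space dimensions.
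\end{abstract}

\section{Introduction}

The stability of charged suspensions and the swelling of clays are usually explained by the DLVO theory \cite{DL,VO}. Its electrostatic part is a simple rule: bodies with charges of the same sign repel, and the force on each of them is the sum of the repulsions exerted by the others. This rule is extracted from the Poisson-Boltzmann (PB) equation by linearizing it, or by assuming that the double layers hardly overlap. Allaire, Dufr\^eche, Mikeli\'c and Piatnitski \cite{ADMP} analyzed the nonlinear equation in terms of the squared ratio $\beta$ of the pore size to the Debye length. They proved that the interfaces decouple from the bulk for large $\beta$, which supports additive theories, and that they are strongly coupled for small $\beta$. The force itself, however, is produced by the overlap of the layers, and the nonlinear equation has no superposition principle. One would like to know what remains of the DLVO rule when no approximation is made.

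The question became pressing when attractions were reported between like-charged spheres near walls and in crystallites \cite{KF,CG,LG}, and a computation suggested that the PB equation could account for them \cite{BS}. Two facts have been established since.
\begin{itemize}
\item Two bodies which are mirror images of each other repel, even inside an infinite cylinder. This is the theorem of Neu \cite{Neu} and Sader and Chan \cite{SC}, extended by Trizac and Raimbault \cite{TR} and Trizac \cite{Tr}. It allows very general boundary conditions on the bodies, but its proof needs the normal field to vanish on the plane of symmetry. It does not apply to unequal bodies, or to three bodies in general position.
\item The forces are not additive. The three-body term is attractive, both in PB computations \cite{Russ} and in experiments \cite{Brunner}; see also \cite{Merrill}. This raised the possibility that many-body terms provide the cohesion that a single pair lacks \cite{Russ}.
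\end{itemize}
The closest mathematical results that we know for many bodies belong to Thomas-Fermi theory, whose equation has the same form. They are Teller's no-binding theorem \cite{Teller,LS} and the theorem of Benguria and Lieb \cite{BL} that the energy decreases under a uniform dilation. They concern one particular displacement of a configuration and do not determine the signs of pair forces.

The goal of this paper is to settle the question of sign for any number of bodies, without symmetry and without any asymptotic regime. The DLVO rule turns out to be exact, provided the strength of each repulsion is allowed to depend on the configuration. The pair coefficients are matrix elements of the Green function of a Schr\"odinger operator in dimension $d+2$. They are therefore symmetric and positive.

Two ideas are borrowed. The functional that we minimize in dimension $d+2$ is the bosonic part of the action of Parisi and Sourlas \cite{PS}, whose dimensional reduction has rigorous probabilistic versions \cite{KLP,ADG}. Moving the centres in two more dimensions is the device by which Bezdek and Connelly \cite{BC}, building on Csik\'os \cite{Cs}, proved the planar Kneser-Poulsen conjecture; see \cite{AL} for Gaussian convolutions. We use no theorem from these works. The main new ingredient is identity (\ref{key}), which gives both the pair forces and the reduction.

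The paper is organized as follows. Section \ref{s.model} presents the model and the results. Section \ref{s.exist} contains the existence theory and introduces soft particles. Section \ref{s.lift} studies the problem in dimension $d+2$. Section \ref{s.spheres} treats hard spheres and Section \ref{s.shapes} bodies of arbitrary shape. Section \ref{s.neumann} is devoted to insulating bodies, for large and for small $\beta$.

\section{The model and our main results}\label{s.model}

Let $d\ge2$. The container is $\Omega=\R^m\times\omega\subset\R^d$, with points $y=(x,\xi)$. Either $m=d$ and the factor $\omega$ is absent (free space), or $1\le m<d$ and $\omega$ is a smooth bounded connected open set. For $d=3$, the cases $m=2$ and $m=1$ are a slit and a cylindrical pore. We call $x$ the \emph{lateral} variable. In free space every direction is lateral.

The bodies $K_1,\dots,K_N\subset\Omega$, $N\ge2$, are disjoint closures of smooth bounded domains, and $K$ is their union. In the reduced units of \cite{ADMP} the potential satisfies
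\begin{equation}\label{PB}
-\Delta\Psi+\Phi(\Psi)=0\quad\mbox{in }\Omega\setminus K,\qquad
\Phi(\Psi)=-\beta\sum_l z_l n_l e^{-z_l\Psi}.
\end{equation}
The $z_l\neq0$ are the valences, and the concentrations $n_l>0$ satisfy $\sum_l z_ln_l=0$. We only use that
\begin{equation}\label{hyp}
\Phi\in C^\infty(\R),\qquad \Phi(0)=0,\qquad \Phi'\ge\kappa^2>0 .
\end{equation}
The excess osmotic pressure is $P(\Psi)=\int_0^\Psi\Phi$. The function $\Phi$ in (\ref{PB}) is convex on $[0,\infty)$ if and only if $\sum_l z_l^3n_l\le0$. This is the case for all symmetric electrolytes.

Let $\n$ be the unit normal pointing out of the fluid. On the wall $\p\Omega$ we impose either $\Psi=\zeta_w$ or $\nabla\Psi\cdot\n=\sigma_w$, with a nonnegative constant $\zeta_w$ or $\sigma_w$. (A positive $\sigma$ is a positive charge here; \cite{ADMP} uses the opposite sign.) The potential of the empty pore is a smooth function $\Psi_\infty(\xi)\ge0$, equal to $0$ in free space. We require that $u=\Psi-\Psi_\infty$ be of class $H^1$. Three conditions on the bodies are considered.
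\begin{itemize}
\item[(C)] \emph{Imposed charge.} The bodies exclude the ions, have the permittivity of the solvent and carry bounded surface charges $\sigma_i\ge0$, $\sigma_i\not\equiv0$:
$$-\Delta\Psi+\one_{\Omega\setminus K}\Phi(\Psi)=\sum_i\sigma_i\,dS|_{\p K_i}\quad\mbox{in }\Omega .$$
\item[(P)] \emph{Imposed potential.} $\Psi=\zeta$ on $K$ for a constant $\zeta>0$. If there is a wall, we assume $\zeta_w\le\zeta$ or $\sigma_w=0$.
\item[(I)] \emph{Insulating bodies} in free space: $\nabla\Psi\cdot\n=\sigma_i>0$ on $\p K_i$.
\end{itemize}
A common value of $\zeta$ is needed in (P), since surfaces at different potentials of the same sign can attract \cite{HHF}.

The stress tensor $T$ is divergence free in the fluid. It defines the lateral force $F_i\in\R^m$ on $K_i$:
\begin{equation}\label{force}
T=\Big(P(\Psi)+\tfrac12|\nabla\Psi|^2\Big)\mathrm{Id}-\nabla\Psi\otimes\nabla\Psi,\qquad
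F_i=\mbox{lateral part of }\int_\Omega T\,\nabla\Theta_i\,dy .
\end{equation}
Here $\Theta_i\in C_c^\infty(\Omega)$ equals $1$ near $K_i$ and $0$ near the other bodies.

Section \ref{s.spheres} concerns spheres with centres $(X_i,\xi_i)$ and arbitrary radii $a_i$, under condition (P), or condition (C) with constant $\sigma_i$. Our main result, Theorem \ref{t.pair}, states that
\begin{equation}\label{pair}
F_i=\sum_{j\ne i}k_{ij}\,(X_i-X_j),\qquad k_{ij}=k_{ji}>0 .
\end{equation}
The coefficients depend on the whole configuration, and the point of the formula is their sign. In case (P), with $\Phi$ convex on $[0,\infty)$, we prove more. If $F_{ij}$ is the force on $K_i$ when only $K_i$ and $K_j$ are present, then
\begin{equation}\label{theta}
F_i=\sum_{j\ne i}\theta_{ij}\,F_{ij},\qquad 0<\theta_{ij}=\theta_{ji}\le1 .
\end{equation}
Pairwise additivity is the approximation $\theta_{ij}=1$. The bound $\theta_{ij}\le1$ agrees with the attractive three-body terms of \cite{Russ,Brunner}. The bound $\theta_{ij}>0$ shows that all many-body terms together never cancel a repulsion. In particular no cluster is in equilibrium (Corollary \ref{c.bound}). Theorem \ref{t.energy} is the corresponding result for finite displacements. In a slit, it says that any lateral rearrangement which increases all mutual distances lowers the free energy.

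Section \ref{s.shapes} deals with arbitrary shapes under (C) or (P). By Theorem \ref{t.shape}, forces and torques are the resultants of central repulsions between the points of different bodies. Hence, in free space, two groups of bodies separated by a plane always push each other away from it.

Section \ref{s.neumann} treats condition (I), the main one in \cite{ADMP}. For large $\beta$, Theorem \ref{t.shape} still applies, even when the gaps are a fixed small fraction of the Debye length and the surface potentials are of order one (Theorem \ref{t.large}). For small $\beta$ it fails: an insulating sphere can be attracted by two spheres of the same sign (Theorem \ref{t.small}).

\section{Existence theory for the Poisson-Boltzmann equation}\label{s.exist}

\subsection{Mathematical framework}

For $n\ge1$ let $\Omega_n=\R^n\times\omega$, so that $\Omega=\Omega_m$. Let $\cH_n=H^1_0(\Omega_n)$ if the wall potential is imposed, and $\cH_n=H^1(\Omega_n)$ otherwise. Let $\cD_n$ be the space of functions in $H^2(\Omega_n)$ satisfying the homogeneous wall condition. We write $\cH=\cH_m$. Standard elliptic estimates and maximum principles are used as in \cite{GT}.

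\begin{lemma}\label{l.lin}
Let $Z\subset\R^n$ be a union of $N$ balls of radius $R$. Let $c$ be measurable, with $0\le c\le c_1$ and $c\ge\kappa^2$ outside $Z\times\omega$. Then
\begin{equation}\label{coer}
\int_{\Omega_n}|\nabla\varphi|^2+c\varphi^2\ \ge\ c_0\|\varphi\|_{H^1}^2,\qquad\varphi\in\cH_n .
\end{equation}
The operator $L=-\Delta+c$ is self-adjoint on $\cD_n$ and invertible, with $\|\varphi\|_{H^2}\le C\|L\varphi\|_{L^2}$. The constants $c_0,C>0$ depend only on $N,R,\kappa,c_1$ and $\Omega_n$. If $\rho\ge0$, then $L^{-1}\rho$ is nonnegative and is a nonincreasing function of $c$. If $\rho$ decays exponentially in $L^2$, then $L^{-1}\rho$ decays exponentially in $H^1$.
\end{lemma}

\begin{proof}
A line parallel to the $x_1$-axis meets $Z$ in a set of length at most $2NR$. Cut it into intervals of length $4NR$. On half of each interval $c\ge\kappa^2$, so Poincar\'e's inequality gives (\ref{coer}). The next assertions follow from the Lax-Milgram lemma, $H^2$ regularity and the weak maximum principle. For the decay, test the equation $L\varphi=\rho$ with $e^{2f}\varphi$, where $f=\gamma\min(|x|,A)$ and $\gamma>0$ is small. Apply (\ref{coer}) to $e^f\varphi$ and let $A\to\infty$.
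\end{proof}

Set $P_\infty(\xi,u)=P(\Psi_\infty+u)-P(\Psi_\infty)-\Phi(\Psi_\infty)u$. Problems (C) and (P) are the Euler equations of the following functionals on $\cH$:
\begin{align*}
\mbox{(C)}\qquad I(u)&=\int_\Omega\tfrac12|\nabla u|^2+\int_{\Omega\setminus K}P_\infty(\xi,u)-\int_K\Phi(\Psi_\infty)u-\sum_i\int_{\p K_i}\sigma_iu\,dS,\\
\mbox{(P)}\qquad I(u)&=\int_\Omega\tfrac12|\nabla u|^2+P_\infty(\xi,u),\qquad\mbox{with the constraint }\Psi_\infty+u=\zeta\mbox{ on }K .
\end{align*}
The free energy is $\cF=-\min I$, up to a constant which does not depend on the lateral positions of the bodies.

Given $M\ge\max\Psi_\infty$, we may \emph{truncate} $\Phi$. This means replacing $\Phi'$ by $\Phi'\circ\tau$, where $\tau$ is smooth, equal to the identity on $[0,M]$, and locally constant outside $[-1,M+1]$. The new function is unchanged on $[0,M]$, all its derivatives are bounded, and
\begin{equation}\label{trunc}
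\kappa^2\le\Phi'\le\lambda^2\qquad\mbox{for some }\lambda>0 .
\end{equation}

\begin{lemma}\label{l.exist}
In cases (C) and (P), $I$ has a unique minimizer. It is bounded and nonnegative. In case (P), $\Psi\le\zeta$. In case (C), the result remains true if the surface charges are replaced by bounded nonnegative volume charges in $K$.
\end{lemma}

\begin{proof}
After truncation, $I$ is strictly convex and coercive by (\ref{coer}). In case (P), comparison gives $\Psi_\infty\le\Psi\le\zeta$. In case (C) it gives $0\le u\le v$, where $v\in\cH$ solves
$$-\Delta v+\kappa^2\one_{\Omega\setminus K}v=\one_K\Phi(\Psi_\infty)+\sum_i\sigma_i\,dS .$$
The right hand side has compact support and lies in $W^{-1,p}$ for all finite $p>1$, so $v$ is bounded. These bounds do not depend on $M$. For $M$ large, $u$ therefore solves the original equation, and by convexity it minimizes the original functional.
\end{proof}

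Truncation with $M$ large changes neither the solution nor the free energy. In Sections \ref{s.soft} to \ref{s.shapes} the proofs are written for the truncated $\Phi$.

\subsection{Soft particles}\label{s.soft}

A \emph{soft particle} is a function $g_i(s,\xi,u)$ on $[0,\infty)\times\bar\omega\times\R$ such that
\begin{equation}\label{soft}
g_i\mbox{ is smooth and bounded with all its derivatives},\qquad g_i=0\mbox{ for }s\ge R^2,\qquad \p_sg_i\le0 .
\end{equation}
In particular $g_i\ge0$. It represents a charge density which may depend on the potential, and which decreases with the squared lateral distance $s$ to a centre $X_i$. We put $G_i(s,\xi,u)=\int_0^ug_i(s,\xi,t)\,dt$.

We allow the centres to lie in $\R^{m+2}$, whose points are denoted by $\hx=(x,\eta)$ with $\eta\in\R^2$. Let $\hO=\Omega_{m+2}$, and identify $\Omega$ with $\{\eta=0\}$. For $X=(X_1,\dots,X_N)\in(\R^{m+2})^N$, set $s_i=|\hx-X_i|^2$ and
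\begin{equation}\label{b}
b(\hx,\xi,u)=\Phi(\Psi_\infty+u)-\Phi(\Psi_\infty)-\sum_ig_i(s_i,\xi,u).
\end{equation}
We call $X$ \emph{admissible} if $\p_ub\ge0$ on $\hO\times\R$, and \emph{flat} if every $X_i$ lies in $\R^m\times\{0\}$. For admissible $X$, Lemma \ref{l.lin} applies to the coefficient $\p_ub$ evaluated along any function, and to averages of such coefficients.

For flat admissible $X$, the soft problem is
\begin{equation}\label{softpb}
-\Delta u+b(x,\xi,u)=0\quad\mbox{in }\Omega,\qquad u\in\cD_m .
\end{equation}
Its unique solution minimizes the strictly convex and coercive functional
$$E_X(u)=\int_\Omega\tfrac12|\nabla u|^2+P_\infty(\xi,u)-\sum_iG_i(s_i,\xi,u).$$
For this solution $\operatorname{div}T=(\sum_ig_i)\nabla\Psi$. We therefore define the force on a soft particle by
\begin{equation}\label{softforce}
F_i=-\int_\Omega g_i(s_i,\xi,u)\,\nabla_xu\,dy .
\end{equation}
This agrees with (\ref{force}) when each $g_i$ is supported in $K_i$.

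\section{The problem in two more dimensions}\label{s.lift}

\subsection{Formal derivation}

This subsection is only a motivation. Consider the linear equation $-\Delta u+\kappa^2u=\mu$ in $\R^d$, with fundamental solution $\Gamma(|x|)$. The force between two unit charges is $-\Gamma'(|x|)\,x/|x|$, and $-\Gamma'(r)/r$ is $2\pi$ times the fundamental solution of the same operator in $\R^{d+2}$. Extend $u$ to $\R^{d+2}$ by $V(\hx)=\int\Gamma(|\hx-x'|)\,d\mu(x')$, and put $H=-|\eta|^{-1}\p_{|\eta|}V$. Then
$$-\Delta V+\kappa^2V=2H,\qquad -\Delta H+\kappa^2H=2\pi\mu .$$
The nonlinear analogue of this system is
$$-\Delta V+\Phi(V)=2H,\qquad -\Delta H+\Phi'(V)H=2\pi\mu .$$
Both $\nabla V$ and $H$ now solve equations with the same operator $L=-\Delta+\Phi'(V)$. We have $L\nabla V=2\nabla H$ and $L(\hx H)=2\pi\hx\mu-2\nabla H$. In the sum the terms $\nabla H$ cancel. Hence
$$-\nabla V(\hx)=2\pi\int(\hx-x')\,L^{-1}(\hx,x')\,d\mu(x'),$$
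which is a superposition of central repulsive fields with a symmetric kernel. We now make this rigorous for soft particles.

\subsection{Rigorous construction}

For $V\in\cD_{m+2}$ define
\begin{equation}\label{J}
J_X(V)=\int_{\hO}\tfrac14\big(-\Delta V+b(\hx,\xi,V)\big)^2+2\sum_i\p_sG_i(s_i,\xi,V).
\end{equation}
This functional need not be convex. To a function $V$ we associate
\begin{equation}\label{defs}
\begin{gathered}
H=\tfrac12\big(-\Delta V+b(\hx,\xi,V)\big),\qquad L=-\Delta+\p_ub(\hx,\xi,V),\\
\rho_i=-2\p_sg_i(s_i,\xi,V),\qquad h_i=L^{-1}\rho_i,\qquad k_{ij}=\frac1{2\pi}\int_{\hO}\rho_ih_j .
\end{gathered}
\end{equation}
If $X$ is admissible, (\ref{soft}) and Lemma \ref{l.lin} give $\rho_i\ge0$, $h_i\ge0$ and $k_{ij}=k_{ji}\ge0$.

\begin{proposition}\label{p.key}
Let $X$ be admissible. Then $J_X$ attains its minimum, and the minimizers are bounded in $H^2$ uniformly in $X$. For any minimizer $V$, the functions $V$ and $h_i$ are smooth up to the wall and decay exponentially with all their derivatives. Moreover
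\begin{equation}\label{key}
H=\sum_jh_j,\qquad \nabla_{\hx}V=-\sum_j(\hx-X_j)\,h_j .
\end{equation}
\end{proposition}

\begin{proof}
Write $b(\cdot,V)=cV+b(\cdot,0)$ with $c=\int_0^1\p_ub(\cdot,tV)\,dt$. The function $b(\cdot,0)$ is bounded and has compact support. Lemma \ref{l.lin} thus gives $\|V\|_{H^2}\le C(1+\|H\|_{L^2})$. Also $|\p_sG_i|\le C|V|\one_{\{s_i\le R^2\}}$. Therefore $J_X(V)\ge C^{-1}\|V\|_{H^2}^2-C$, while $J_X(0)\le C$, uniformly in $X$. If $V_k\rightharpoonup V$ in $H^2$, then $V_k\to V$ in $L^2_{\rm loc}$ and $b(\cdot,V_k)\rightharpoonup b(\cdot,V)$ in $L^2$. So $J_X$ is weakly lower semicontinuous and has a minimizer.

Since $\p_ub$ is bounded, $J_X$ is G\^ateaux differentiable. Its Euler equation is
$$\int_{\hO}H\,L\varphi=\sum_j\int_{\hO}\rho_j\varphi\qquad\mbox{for all }\varphi\in\cD_{m+2}.$$
As $L$ is self-adjoint and invertible, $H=\sum_jh_j$.

The $\rho_j$ are bounded with compact support, and $\p_ub$ is bounded. Iterating $L^p$ estimates in $Lh_j=\rho_j$ and in $-\Delta V+cV=2H-b(\cdot,0)$ gives $h_j,V\in W^{2,p}$ for all finite $p\ge2$. Schauder estimates then bound all their derivatives. Lemma \ref{l.lin} gives exponential decay in $H^1$, first of $h_j$ and then of $V$. The decay of all derivatives follows by interpolation.

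Differentiating $-\Delta V+b(\hx,\xi,V)=2H$ with respect to $\hx$, we obtain
$$L\,\nabla_{\hx}V=2\nabla_{\hx}H-\sum_j(\hx-X_j)\rho_j .$$
On the other hand,
$$L\big((\hx-X_j)h_j\big)=(\hx-X_j)\rho_j-2\nabla_{\hx}h_j .$$
Thus each component of $\nabla_{\hx}V+\sum_j(\hx-X_j)h_j$ is annihilated by $L$. It belongs to $\cD_{m+2}$, because the wall is invariant under lateral translations. It therefore vanishes.
\end{proof}

By (\ref{key}) we have $\nabla_{\hx}V+(\hx-X_i)H=\sum_j(X_j-X_i)h_j$. We shall use this in the form
\begin{equation}\label{key2}
-\int_{\hO}\rho_i\big(\nabla_{\hx}V+(\hx-X_i)H\big)=2\pi\sum_jk_{ij}(X_i-X_j).
\end{equation}

\begin{proposition}\label{p.mono}
Let $X(t)$, $0\le t\le1$, be a continuous path of admissible configurations in $\R^{m+2}$, locally Lipschitz on $(0,1)$. If all the distances $|X_i(t)-X_j(t)|$ are nondecreasing, so is $e(t)=\min J_{X(t)}$.
\end{proposition}

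\begin{proof}
For fixed $V$, $J_X(V)$ is a $C^1$ function of $X$. Its gradient is bounded when $V$ is bounded in $H^2$. Hence $e$ is continuous, and locally Lipschitz on $(0,1)$.

Let $V$ be a minimizer for $X(t)$. We have $\nabla_{X_i}b=-(\hx-X_i)\rho_i$. Moreover, the total $\hx$-gradient of $\p_sG_i(s_i,\xi,V)$ has zero integral, so that
$$\nabla_{X_i}\int_{\hO}2\,\p_sG_i(s_i,\xi,V)=\int_{\hO}2\,\p_sg_i\,\nabla_{\hx}V=-\int_{\hO}\rho_i\nabla_{\hx}V .$$
Thus $\nabla_{X_i}J_X(V)$ is the left hand side of (\ref{key2}). The function $t'\mapsto J_{X(t')}(V)-e(t')$ is nonnegative and vanishes at $t'=t$. At every point of differentiability of $e$ and $X$ we therefore get
$$e'(t)=2\pi\sum_{i,j}k_{ij}\,(X_i-X_j)\cdot\dot X_i=\pi\sum_{i<j}k_{ij}\,\frac{d}{dt}|X_i-X_j|^2\ \ge0 .\qedhere$$
\end{proof}

\subsection{Dimensional reduction}

\begin{proposition}\label{p.red}
Let $X$ be flat and admissible. Let $u$ solve (\ref{softpb}) and let $V$ minimize $J_X$. Then $V$ depends on $\eta$ only through $r=|\eta|$, and
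\begin{equation}\label{red}
\p_rV=-rH,\qquad V|_{r=0}=u,\qquad 0\le V\le u,\qquad \min J_X=2\pi\min E_X .
\end{equation}
The forces (\ref{softforce}) are given by
\begin{equation}\label{softpair}
F_i=\sum_{j\ne i}k_{ij}(X_i-X_j).
\end{equation}
\end{proposition}

\begin{proof}
Since $X$ is flat, the last two components of (\ref{key}) read $\nabla_\eta V=-\eta H$. So $V$ is radial in $\eta$, as is $H$, and $\p_rV=-rH$. It follows that $\Delta_\eta V=-2H-r\p_rH$. The definition of $H$ becomes
\begin{equation}\label{slice}
-\Delta_yV+b(\hx,\xi,V)=-r\,\p_rH .
\end{equation}
At $r=0$ this is (\ref{softpb}), whence $V|_{r=0}=u$. Since $H\ge0$ and $V\to0$ as $r\to\infty$, we have $0\le V\le u$.

Next, for fixed $r$, let
$$\mathcal E(r)=\int_\Omega\Big(\tfrac12|\nabla_yV|^2+P_\infty(\xi,V)-\sum_iG_i(s_i,\xi,V)\Big)dy,\qquad s_i=|x-X_i|^2+r^2 .$$
An integration by parts and (\ref{slice}) give
$$\mathcal E'(r)=\int_\Omega\Big(r^2H\p_rH-2r\sum_i\p_sG_i\Big)dy .$$
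Consequently
$$E_X(u)=-\int_0^\infty\mathcal E'(r)\,dr=\int_0^\infty\!\!\int_\Omega\Big(H^2+2\sum_i\p_sG_i\Big)dy\,r\,dr=\frac{J_X(V)}{2\pi}.$$

Finally let $Q(r)=\int_\Omega g_i(s_i,\xi,V)\nabla_xV\,dy$. Differentiate, and integrate the term $g_i\nabla_x\p_rV$ by parts in $x$. The terms containing $\p_ug_i$ cancel, and there remains
$$Q'(r)=\int_\Omega\big(-r\rho_i\nabla_xV+(x-X_i)\rho_i\,\p_rV\big)dy=-r\int_\Omega\rho_i\big(\nabla_xV+(x-X_i)H\big)dy .$$
Since $F_i=-Q(0)=\int_0^\infty Q'(r)\,dr$, formula (\ref{softpair}) follows from (\ref{key2}).
\end{proof}

\section{The case of spheres}\label{s.spheres}

In this section $K_i$ is the closed ball with centre $y_i=(X_i,\xi_i)$ and radius $a_i$. In case (C) the $\sigma_i$ are positive constants. For $X_i\in\R^{m+2}$ we set
$$\hat K_i=\big\{(\hx,\xi):\ s_i+|\xi-\xi_i|^2\le a_i^2\big\}\subset\hO .$$
For small $\delta>0$, let $\chi_i^\delta:\R\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $(-\infty,a_i^2-\delta]$ and to $0$ on $[a_i^2,\infty)$. We shall approximate the spheres by soft particles $g_i^\delta$ supported in $\hat K_i$, with the following properties.
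\begin{itemize}
\item[(A1)] $X$ is admissible whenever the balls $\hat K_i$ are disjoint.
\item[(A2)] For the given flat configuration, $u^\delta\to u$ in $H^1(\Omega\setminus K)$ and $\min E_X^\delta+c_\delta\to\min I$, where $c_\delta$ does not depend on $X$.
\item[(A3)] For this configuration, $\liminf_{\delta\to0}k_{ij}^\delta>0$ for all $i\ne j$.
\end{itemize}
The same family can be used for any finite set of configurations $X$, by taking the truncation level $M$ large enough.

\subsection{Imposed charge}

\begin{lemma}\label{l.C}
In case (C) there are soft particles satisfying (A1)--(A3).
\end{lemma}

\begin{proof}
We first move the charges inside the balls. Let $q_i\ge0$ be smooth, nonincreasing and zero on $[a_i^2,\infty)$, and such that $q_i(|y-y_i|^2)$ has the same total charge as $\sigma_i\,dS$. By Newton's theorem there is a radial Lipschitz function $v_i$, supported in $K_i$, with $-\Delta v_i=\sigma_i\,dS-q_i$. Let $I^q$ be the functional $I$ with the charges $q_i$, and let $u^q$ be its minimizer. Expanding the square gives $I(w+\sum_iv_i)=I^q(w)+c$, with $c$ independent of $w$ and $X$. Hence $u=u^q$ in $\Omega\setminus K$ and $\min I=\min I^q+c$. We take $M\ge\sup(\Psi_\infty+u^q)$.

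Let $\gamma_\delta\in C_c^\infty((0,M))$ satisfy $0\le\gamma_\delta\le1$ and $\gamma_\delta\to1$ pointwise on $(0,M)$. Put $\Phi_\delta(t)=\int_0^t\gamma_\delta\Phi'$. Then $\Phi_\delta\ge0$ and $0\le\Phi_\delta'\le\Phi'$. Also $\Phi_\delta$ converges uniformly to $\Phi_0(t)=\Phi(\min(t_+,M))$. Define
$$g_i^\delta(s,\xi,u)=\chi_i^\delta(s+|\xi-\xi_i|^2)\,\Phi_\delta(\Psi_\infty+u)+q_i(s+|\xi-\xi_i|^2).$$
Conditions (\ref{soft}) hold. If the $\hat K_i$ are disjoint, then $\p_ub^\delta=\Phi'-\sum_i\chi_i^\delta\Phi_\delta'\ge0$. This is (A1).

Let $b^0$ and $E^0_X$ correspond to $g_i^0=\one_{K_i}\Phi_0(\Psi_\infty+u)+q_i$. Since $0\le\Psi_\infty+u^q\le M$, we have $-\Delta u^q+b^0(\cdot,u^q)=0$ and $E_X^0(u^q)=I^q(u^q)$. Moreover
$$\varepsilon_\delta=\big\|\sup_{t\in\R}|b^\delta(\cdot,t)-b^0(\cdot,t)|\,\big\|_{L^2(\Omega)}\longrightarrow0 .$$
Subtract the equations for $u^\delta$ and $u^q$, and test with $u^\delta-u^q$. By (\ref{coer}), $\|u^\delta-u^q\|_{H^1}\le C\varepsilon_\delta$. Since $|E_X^\delta(w)-E_X^0(w)|\le\varepsilon_\delta\|w\|_{L^2}$, we obtain (A2).

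Finally $\rho_i^\delta\ge-2q_i'$ and $\p_ub^\delta\le\lambda^2$, where $q_i'$ is evaluated at $s_i+|\xi-\xi_i|^2$. By Lemma \ref{l.lin},
$$2\pi k_{ij}^\delta\ge\int_{\hO}(-2q_i')\,(-\Delta+\lambda^2)^{-1}(-2q_j')>0 .$$
The middle term does not depend on $\delta$, which proves (A3).
\end{proof}

\subsection{Imposed potential}

Here we take $M=\zeta$. Let $\gamma_\delta\ge0$ be smooth, nonincreasing and locally constant outside a compact set, with
$$\gamma_\delta(t)=\Phi(\zeta)+\frac{\zeta-t}{\delta}\qquad\mbox{for }0\le t\le\zeta .$$
Such a function exists because $\Phi(\zeta)>0$. Define
\begin{equation}\label{gP}
g_i^\delta(s,\xi,u)=\chi_i^\delta(s+|\xi-\xi_i|^2)\,\gamma_\delta(\Psi_\infty+u).
\end{equation}

\begin{lemma}\label{l.P}
In case (P) the soft particles (\ref{gP}) satisfy (A1)--(A3).
\end{lemma}

\begin{proof}
Conditions (\ref{soft}) hold and $\p_ub^\delta\ge\kappa^2$, which gives (A1). The constant potential $\zeta$ is a supersolution, because $\sum_i\chi_i^\delta\le1$ and because of the assumption on the wall. Together with (\ref{red}) this yields
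\begin{equation}\label{range}
0\le\Psi_\infty+V^\delta\le\Psi_\infty+u^\delta\le\zeta .
\end{equation}
In particular
\begin{equation}\label{buP}
\p_ub^\delta(\cdot,V^\delta)=\Phi'(\Psi_\infty+V^\delta)+\delta^{-1}\sum_i\chi_i^\delta .
\end{equation}

\emph{Proof of (A2).} The constant $c_\delta=\sum_i\int_\Omega\chi_i^\delta\int_{\Psi_\infty}^\zeta\gamma_\delta$ does not depend on $X$. With $I$ denoting the unconstrained functional,
$$E_X^\delta(w)+c_\delta=I(w)+\sum_i\int_\Omega\chi_i^\delta\int_{\Psi_\infty+w}^\zeta\gamma_\delta(t)\,dt\,dy .$$
The last term vanishes for $w=u$. Using (\ref{range}) we deduce
$$I(u^\delta)+\frac1{2\delta}\sum_i\int_\Omega\chi_i^\delta\,(\zeta-\Psi_\infty-u^\delta)^2\ \le\ \min E_X^\delta+c_\delta\ \le\ I(u).$$
So $u^\delta$ is bounded in $\cH$, and its weak limit points satisfy the constraint. By lower semicontinuity and uniqueness, $u^\delta\rightharpoonup u$ and $I(u^\delta)\to I(u)$. Since $I$ is uniformly convex, the convergence is strong.

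\emph{Proof of (A3).} The open set $O=\hO\setminus\bigcup_i\hat K_i$ is connected. In $O$, $h_i^\delta$ is a nonnegative solution of $-\Delta h+ch=0$ with $\kappa^2\le c\le\lambda^2$. By (\ref{red}), $\int_0^\infty H^\delta\,r\,dr=u^\delta\le\zeta$, so $h_i^\delta$ is bounded in $L^1_{\rm loc}$. By Harnack's inequality and interior estimates, any sequence $\delta\to0$ has a subsequence along which each $h_i^\delta$ converges locally uniformly in $O$. Each limit $h_i$ is either positive or identically zero.

Suppose that $h_j\equiv0$. Let $B$ be a ball concentric with $\hat K_j$ and slightly larger, and let $l\ne j$. By (\ref{buP}),
$$-\Delta h_l^\delta+\delta^{-1}\chi_j^\delta h_l^\delta\le0\quad\mbox{in }B .$$
Thus $h_l^\delta$ is subharmonic in $B$, and it is bounded there by its uniformly bounded values on $\p B$. Caccioppoli's inequality shows that it is bounded in $H^1_{\rm loc}(B)$ and that $\int\chi_j^\delta(h_l^\delta)^2\le C\delta$. Its weak limit is therefore a bounded subharmonic function of $H^1_{\rm loc}(B)$ vanishing on $\hat K_j$. Comparison with a radial harmonic function in $B\setminus\hat K_j$ shows that $h_l$ tends to $0$ on $\p\hat K_j$.

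Passing to the limit in (\ref{key}) at $\eta=0$, we get $\nabla_x\Psi=-\sum_{l\neq j}(x-X_l)h_l$ in $\Omega\setminus K$. Hence $\nabla_x\Psi=0$ on $\p K_j$. But $\Psi\le\zeta$, and $\Delta\Psi>0$ in the fluid near $K_j$, so Hopf's lemma gives $\nabla\Psi\cdot\n>0$ on $\p K_j$. This is a contradiction at a point where $\n$ is lateral. All the $h_j$ are therefore positive.

Fix a closed ball $B_0\subset O$ and let $v=(L^\delta)^{-1}\one_{B_0}$. Then $0\le v\le\kappa^{-2}$. The function $h_j^\delta-\kappa^2(\min_{B_0}h_j^\delta)\,v$ is nonnegative on $B_0$ and is a supersolution for $L^\delta$ outside $B_0$. It is thus nonnegative everywhere, and
$$2\pi k_{ij}^\delta\ \ge\ \kappa^2\big(\min_{B_0}h_j^\delta\big)\int_{\hO}\rho_i^\delta v\ =\ \kappa^2\big(\min_{B_0}h_j^\delta\big)\int_{B_0}h_i^\delta .$$
The right hand side has a positive limit along the subsequence. This proves (A3).
\end{proof}

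We now show that the other spheres can only lower a pair coefficient.

\begin{lemma}\label{l.comp}
In case (P), assume that $\Phi$ is convex on $[0,\zeta]$. Fix $i\neq j$, and mark with a tilde the quantities obtained when only the particles $i$ and $j$ are present. Then $k_{ij}^\delta\le\tilde k_{ij}^\delta$.
\end{lemma}

\begin{proof}
We drop the index $\delta$. Since $g_l\ge0$, we have $b\le\tilde b$. Comparison in (\ref{softpb}) gives $\tilde u\le u$. By (\ref{defs}) and (\ref{red}),
$$-\Delta V+\frac2r\,\p_rV+b(\cdot,V)=0\qquad\mbox{for }r>0,$$
and $\tilde V$ satisfies the same equation with $\tilde b$. The difference $D=\tilde V-V$ tends to $0$ at infinity and is nonpositive at $r=0$. Where $D>0$ and $r>0$,
$$-\Delta D+\frac2r\,\p_rD\le-\kappa^2D<0 .$$
This excludes a positive interior maximum of $D$. A positive maximum on the wall is excluded by the Dirichlet condition or, in the Neumann case, by Hopf's lemma. So $\tilde V\le V$.

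As $\gamma_\delta$ is nonincreasing, $\rho_i\le\tilde\rho_i$ and $\rho_j\le\tilde\rho_j$. By (\ref{range}), (\ref{buP}) and the convexity of $\Phi$, we have $\p_ub(\cdot,V)\ge\p_u\tilde b(\cdot,\tilde V)$. Lemma \ref{l.lin} gives $h_j\le\tilde h_j$, and the result follows.
\end{proof}

\subsection{Pair forces and free energy}

\begin{theorem}\label{t.pair}
Let $K_1,\dots,K_N$ be disjoint closed balls in $\Omega$, of arbitrary radii. Assume (\ref{hyp}), and either (P), or (C) with positive constants $\sigma_i$.
\begin{itemize}
\item[(a)] There are numbers $k_{ij}=k_{ji}>0$ such that $F_i=\sum_{j\ne i}k_{ij}(X_i-X_j)$ for all $i$.
\item[(b)] In case (P), if $\Phi$ is convex on $[0,\zeta]$, there are numbers $\theta_{ij}=\theta_{ji}\in(0,1]$ such that $F_i=\sum_{j\ne i}\theta_{ij}F_{ij}$ for all $i$. Here $F_{ij}$ is the force on $K_i$ when only $K_i$ and $K_j$ are present.
\end{itemize}
\end{theorem}

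\begin{proof}
By (A2) and (\ref{force}), $F_i^\delta\to F_i$. By (\ref{softpair}),
$$\sum_iX_i\cdot F_i^\delta=\sum_{i<j}k_{ij}^\delta\,|X_i-X_j|^2 .$$
The terms on the right are nonnegative, so $k_{ij}^\delta$ is bounded whenever $X_i\ne X_j$. Along a subsequence these coefficients converge, and their limits are positive by (A3). If $X_i=X_j$, which may happen in a pore, the pair does not contribute and we set $k_{ij}=1$. This proves (a).

The same argument applies to the isolated pair. It gives $F_{ij}=\tilde k_{ij}(X_i-X_j)$, with $\tilde k_{ij}=\lim\tilde k_{ij}^\delta$ if $X_i\ne X_j$. By Lemma \ref{l.comp}, $0<k_{ij}\le\tilde k_{ij}$, and we take $\theta_{ij}=k_{ij}/\tilde k_{ij}$. If $X_i=X_j$, then $F_{ij}=0$ and we take $\theta_{ij}=1$.
\end{proof}

\begin{corollary}\label{c.bound}
In the setting of Theorem \ref{t.pair}, let $v_1,\dots,v_N\in\R^m$ be velocities such that $(v_i-v_j)\cdot(X_i-X_j)\ge0$ for all $i,j$, with at least one strict inequality. Then $\sum_iv_i\cdot F_i>0$. In particular, the forces $F_i$ cannot all vanish unless all the $X_i$ coincide.
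\end{corollary}

\begin{proof}
We have $\sum_iv_i\cdot F_i=\sum_{i<j}k_{ij}(v_i-v_j)\cdot(X_i-X_j)$. For the last assertion take $v_i=X_i$.
\end{proof}

\begin{theorem}\label{t.energy}
In the setting of Theorem \ref{t.pair}, keep the $\xi_i$ fixed. Let $Y\in(\R^m)^N$ be other lateral positions, with $|Y_i-Y_j|\ge|X_i-X_j|$ for all $i,j$. Then $\cF(Y)\le\cF(X)$ in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is joined to $Y$ by a Lipschitz motion in $\R^{m+2}$ along which no mutual distance decreases;
\item[(ii)] $m\le2$;
\item[(iii)] $N\le m+3$.
\end{itemize}
\end{theorem}

\begin{proof}
In each case there is a path $X(t)$ in $\R^{m+2}$, with the regularity required in Proposition \ref{p.mono} and with nondecreasing distances, whose ends are congruent to $X$ and $Y$. The constructions in cases (ii) and (iii) are classical \cite{BC}. In case (ii) take
$$X_i(t)=\tfrac12\big(X_i+Y_i+(X_i-Y_i)\cos\pi t,\ (X_i-Y_i)\sin\pi t\big)\in\R^{2m}\subset\R^{m+2}.$$
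The squared distances are affine functions of $\cos\pi t$, hence monotone. In case (iii), let $A_0$ and $A_1$ be the Gram matrices of $(X_i-X_N)_{i<N}$ and $(Y_i-Y_N)_{i<N}$. Take $X_N(t)=0$, and take for the other $X_i(t)\in\R^{N-1}$ the columns of $((1-t)A_0+tA_1)^{1/2}$. The squared distances are affine in $t$. The path is smooth on $(0,1)$, where the kernel of the matrix is constant.

The balls $\hat K_i$ remain disjoint along the path, so the path is admissible by (A1). The quantity $\min J_X$ is invariant under the isometries of $\R^{m+2}$. Propositions \ref{p.mono} and \ref{p.red} give $\min E_X^\delta\le\min E_Y^\delta$. We conclude with (A2).
\end{proof}

\begin{remark}
The conditions of Theorem \ref{t.energy} are those under which \cite{BC} treats the volume of a union of balls. We do not know whether they can be dropped when $m\ge3$. No such condition enters Theorem \ref{t.pair}. We do not claim the bound $\theta_{ij}\le1$ in case (C), where a third sphere also removes screening ions.
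\end{remark}

\begin{remark}
Only the values of $\Phi$ on $[\min\Psi_\infty,\infty)$ matter. For case (C), the results therefore include a salt-free pore with $\sigma_w>0$ and a single species of counterions, which is the limit equation found in \cite{ADMP} for small $\beta$. It suffices to modify $\Phi$ below $\min\Psi_\infty$ and to shift $\Psi$ by a constant, so that (\ref{hyp}) holds.
\end{remark}

\section{Bodies of arbitrary shape}\label{s.shapes}

We call $\Psi=\Psi_\infty+u$, with $u\in\cH\cap L^\infty$, a \emph{positively charged state} if there is a nonnegative measure $\mu$ on $K$, with $\mu(K_i)>0$ for all $i$, such that
\begin{equation}\label{mu}
\int_\Omega\nabla u\cdot\nabla\varphi+\big(\Phi(\Psi)-\Phi(\Psi_\infty)\big)\varphi=\int\varphi\,d\mu\qquad\mbox{for all }\varphi\in\cH\cap C^\infty_c(\bar\Omega).
\end{equation}
By Lemma \ref{l.exist}, the solutions of (C) and (P) are positively charged states for any shapes. Indeed $\mu=\sum_i\sigma_i\,dS+\one_K\Phi(\Psi)\,dy$ in case (C). In case (P), $\mu=(\nabla\Psi\cdot\n)\,dS+\one_K\Phi(\zeta)\,dy$, and $\nabla\Psi\cdot\n\ge0$ because $\Psi\le\zeta$.

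For $\lambda>0$, let $\mathcal Y_\lambda(y,y')$ be $2\pi$ times the Green function of $-\Delta+\lambda^2$ in $\hO$, with the homogeneous wall condition, evaluated at two points $y,y'\in\Omega$. It is positive and continuous for $y\ne y'$. In $\R^3$,
$$\mathcal Y_\lambda(y,y')=\frac{(1+\lambda|y-y'|)\,e^{-\lambda|y-y'|}}{4\pi|y-y'|^3},$$
so that $(y-y')\mathcal Y_\lambda(y,y')$ is the Yukawa force.

\begin{theorem}\label{t.shape}
Let $\Psi$ be a positively charged state. There are $\lambda\ge\kappa$ and a symmetric measurable function $k$ on $\bigcup_{i\ne j}K_i\times K_j$, with
$$0<\mathcal Y_\lambda\le k\le\mathcal Y_\kappa ,$$
such that the following holds. For every $i$ and every lateral rigid velocity field $v(y)=(v_0+Ax,0)$, with $A^T=-A$,
\begin{equation}\label{shape}
\int_\Omega T:\nabla(\Theta_iv)\,dy=\sum_{j\ne i}\int_{K_i}\int_{K_j}v(y)\cdot(y-y')\,k(y,y')\,d\mu(y')\,d\mu(y).
\end{equation}
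In particular, suppose that a hyperplane $\{x\cdot e=c\}$ does not meet $K$ and has bodies on both sides. Then the total force on the bodies lying in $\{x\cdot e>c\}$ has a strictly positive component along $e$.
\end{theorem}

The left hand side of (\ref{shape}) is the power of the force and torque acting on $K_i$.

\begin{proof}
By comparison $u\ge0$. We truncate $\Phi$ with $M=\sup\Psi$, which defines $\lambda$ through (\ref{trunc}). By (\ref{mu}), $\mu\in H^{-1}(\R^d)$.

Let $q_\delta(|y|^2)$ be a smooth radially nonincreasing mollifier supported in $\{|y|\le\delta\}$. Split each $K_i$ into finitely many Borel sets $K^\alpha$ of diameter at most $\delta$, and discard those of zero measure. Choose $y_\alpha=(X_\alpha,\xi_\alpha)\in K^\alpha$ and put $m_\alpha=\mu(K^\alpha)$. If the partition is fine enough,
$$\mu^\delta=\sum_\alpha m_\alpha\,q_\delta(|y-y_\alpha|^2)$$
is within $\delta$ of the mollification of $\mu$ in $L^2$. Then $\mu^\delta\to\mu$ in $\cH'$.

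The functions $g_\alpha=m_\alpha q_\delta(s+|\xi-\xi_\alpha|^2)$ are soft particles which do not depend on $u$. Every configuration of them is admissible. By (\ref{trunc}), the solution $u^\delta$ of (\ref{softpb}) converges to $u$ in $\cH$. Hence $T^\delta\to T$ in $L^1_{\rm loc}$.

Write $\alpha\in i$ if $K^\alpha\subset K_i$. The field $g_\alpha A(x-X_\alpha)$ is divergence free, and $\operatorname{div}T^\delta=\mu^\delta\nabla\Psi^\delta$. For small $\delta$, formula (\ref{softpair}) thus gives
\begin{equation}\label{disc}
\int_\Omega T^\delta:\nabla(\Theta_iv)=-\sum_{\alpha\in i}\int_\Omega g_\alpha\,v(y_\alpha)\cdot\nabla u^\delta
=\sum_{\alpha\in i}\sum_{\alpha'}k_{\alpha\alpha'}\,v(y_\alpha)\cdot(y_\alpha-y_{\alpha'}).
\end{equation}
The terms with $\alpha'\in i$ cancel in pairs, because $k_{\alpha\alpha'}$ is symmetric and $v$ is rigid.

The function $\rho_\alpha\ge0$ is supported within distance $\delta$ of $y_\alpha$ in $\hO$. Integrating first in $\eta$, we find
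$$\int_{\hO}\rho_\alpha=-2\pi m_\alpha\int_{\R^d}\int_0^\infty q_\delta'(|y|^2+s)\,ds\,dy=2\pi m_\alpha .$$
Define $k^\delta=k_{\alpha\alpha'}/(m_\alpha m_{\alpha'})$ on $K^\alpha\times K^{\alpha'}$. Since $\kappa^2\le\p_ub\le\lambda^2$, Lemma \ref{l.lin} and the continuity of the Green functions yield
$$\mathcal Y_\lambda-o(1)\le k^\delta\le\mathcal Y_\kappa+o(1),$$
uniformly on $K_i\times K_j$ for $i\ne j$, up to a $\mu\otimes\mu$-null set. Let $k$ be a weak-$*$ limit point of $k^\delta$ in $L^\infty(\mu\otimes\mu)$. It is symmetric, and it satisfies the stated bounds after modification on a null set. Passing to the limit in (\ref{disc}) gives (\ref{shape}).

For the last assertion take $v=(e,0)$ and sum over the bodies in $\{x\cdot e>c\}$. Their mutual contributions cancel, and the remaining integrand is positive.
\end{proof}

\section{Neumann boundary condition or insulating bodies}\label{s.neumann}

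We now consider condition (I) in $\Omega=\R^d$. We write $\Phi=\beta\Phi_1$, where $\Phi_1$ is fixed and satisfies (\ref{hyp}) with a constant $\kappa_1$. The $\sigma_i$ are smooth. The free energy is
\begin{equation}\label{FI}
\cF=\max_{\Psi\in H^1(\R^d\setminus K)}\Big\{\sum_i\int_{\p K_i}\sigma_i\Psi\,dS-\int_{\R^d\setminus K}\Big(\tfrac12|\nabla\Psi|^2+P(\Psi)\Big)\Big\}.
\end{equation}
As in Lemma \ref{l.exist}, the maximizer is nonnegative and bounded, hence smooth. The forces (\ref{force}) involve $\Psi$ only in the fluid. So Theorem \ref{t.shape} applies whenever $\Psi$ can be extended into $K$ as a positively charged state.

\subsection{The case of large $\beta$}

\begin{theorem}\label{t.large}
Fix the shapes of the bodies, smooth positive functions $\bar\sigma_i$ on their boundaries, and a number $\delta>0$. There is $\beta_0$ with the following property. Let $\beta\ge\beta_0$, and let $\sigma_i=t\bar\sigma_i$ with $0<t\le\sqrt\beta$. Place the bodies by arbitrary rigid motions, at mutual distances at least $\delta/\sqrt\beta$. Then $\Psi$ extends to a positively charged state, and the conclusions of Theorem \ref{t.shape} hold.
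\end{theorem}

The choice $t=1$ is the scaling of \cite{ADMP}. The choice $t=\sqrt\beta$ produces nonlinear double layers.

\begin{proof}
Extend $\Psi$ into $K$ by the solution $\Psi^{\rm in}$ of $-\Delta\Psi^{\rm in}+\Phi(\Psi^{\rm in})=0$ with the same trace on $\p K$. Then (\ref{mu}) holds with $\mu=(\sigma_i-\nabla\Psi^{\rm in}\cdot\n)\,dS$ on $\p K_i$. We must show that this density is positive.

Multiply all lengths by $\sqrt\beta$ and divide the potential by $\tau=t/\sqrt\beta\in(0,1]$. The nonlinearity becomes $\Phi^\tau(v)=\Phi_1(\tau v)/\tau$. These functions form a relatively compact family in $C^\infty_{\rm loc}(\R)$, with $(\Phi^\tau)'\ge\kappa_1^2$. The Neumann data become $\bar\sigma_i$, with tangential derivatives $O(\beta^{-1/2})$. The bodies are at mutual distances at least $\delta$, and satisfy interior and exterior ball conditions with radii of order $\sqrt\beta$.

Let $\ell=\delta/3$. For large $\beta$, the function
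$$C+\frac{\max_i\sup\bar\sigma_i}{3\ell^2}\sum_i\big(\ell-\operatorname{dist}(y,K_i)\big)_+^3$$
has a uniformly bounded Laplacian in the fluid. It is thus a supersolution for a suitable constant $C$ independent of $\beta$. So $\Psi$ and $\Psi^{\rm in}$ are uniformly bounded. Schauder estimates then bound them in $C^{2,1/2}$, uniformly up to the boundary.

Suppose that the theorem is false. Then there are $\beta_k\to\infty$, corresponding data, and points $y_k\in\p K_i$ at which $\nabla\Psi^{\rm in}\cdot\n\ge\bar\sigma_i$. Translate $y_k$ to the origin and extract a subsequence. Each body at bounded distance from the origin converges locally to a half-space. These half-spaces are disjoint, so the fluid region converges to a half-space or to a slab of width at least $\delta$. The potential converges to a bounded solution, with constant Neumann data on each face.

Such a bounded solution is unique. Indeed, the difference $w$ of two solutions satisfies $-\Delta w+cw=0$ with $c\ge\kappa_1^2$ and homogeneous boundary data. Testing with $we^{-\gamma|y|}$ for small $\gamma>0$ gives $w=0$. The limit potential is therefore invariant under translations parallel to the faces, and its trace on each face is a nonnegative constant.

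By the same uniqueness argument, the limit of $\Psi^{\rm in}$ in the half-space obtained from $K_i$ depends only on the depth. It is nonnegative, hence convex by its equation, and it is bounded. So it is nonincreasing, and $\nabla\Psi^{\rm in}\cdot\n\le0$ at the origin in the limit. This contradicts $\nabla\Psi^{\rm in}\cdot\n\ge\min\bar\sigma_i>0$.
\end{proof}

\subsection{The case of small $\beta$}

An insulating body in a solvent is drawn towards regions of weak field. This is the classical effect of dielectrophoresis \cite{Pohl}. The field of two equal charges vanishes at their midpoint, which leads to the following counterexample.

\begin{theorem}\label{t.small}
Let $d=3$. There are $\beta>0$, three balls with constant charges $\sigma_i>0$, and a number $c$, such that
$$K_1\cup K_2\subset\{y\cdot e_2<c\},\qquad K_3\subset\{y\cdot e_2>c\},\qquad F_3\cdot e_2<0$$
under condition (I). Thus neither (\ref{pair}) nor the conclusion of Theorem \ref{t.shape} holds for insulating bodies in general.
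\end{theorem}

\begin{proof}
We first take $\beta=0$ and $\sigma_3=0$. The maximum in (\ref{FI}) is then taken over the completion of the smooth compactly supported functions in the Dirichlet norm. Let $K_1$ and $K_2$ have radius $a$, centres $\pm e_1$ and total charge $1$ each. Let $u_a$ and $\cF_a$ be the potential and the free energy of these two balls alone, and put
$$\bar u(y)=\frac1{4\pi|y-e_1|}+\frac1{4\pi|y+e_1|}.$$
The harmonic function $u_a-\bar u$ has bounded Neumann data on two spheres of radius $a$. By the scaled trace inequality its Dirichlet energy is $O(a^3)$. So $\nabla u_a\to\nabla\bar u$ locally uniformly away from $\pm e_1$ as $a\to0$.

Now add the ball $K_3$, with centre $te_2$ and small radius $\varepsilon$, and let $\cF(t)$ be the free energy. A function $\varphi$ defined outside $K_3$ has an extension with $\|\nabla\varphi\|_{L^2(K_3)}\le C\|\nabla\varphi\|_{L^2(\R^3\setminus K)}$. By scaling, $C$ is universal as soon as the concentric ball of radius $2\varepsilon$ avoids $K_1\cup K_2$. By the equation for $u_a$, the functional in (\ref{FI}) takes at $u_a+\varphi$ the value
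$$\cF_a+\frac12\int_{K_3}|\nabla u_a|^2+\int_{K_3}\nabla u_a\cdot\nabla\varphi-\frac12\int_{\R^3\setminus K}|\nabla\varphi|^2 .$$
Hence, with a universal constant $C_0$,
$$\frac12\int_{K_3}|\nabla u_a|^2\ \le\ \cF(t)-\cF_a\ \le\ C_0\int_{K_3}|\nabla u_a|^2 .$$

We have $\nabla\bar u(0)=0$ and $\nabla\bar u(e_2)\ne0$. Choose $t_1\in(0,1)$ such that $C_0|\nabla\bar u(t_1e_2)|^2<\frac12|\nabla\bar u(e_2)|^2$. Then choose $a<t_1/2$ small, and then $\varepsilon<t_1/4$ small. We obtain $\cF(t_1)<\cF(1)$.

For fixed geometry and $\beta=0$, $\cF$ is continuous in $\sigma_3$. It is also continuous as $\beta\to0^+$: one inequality follows from $P\ge0$, and the other from the density of smooth compactly supported functions. The inequality $\cF(t_1)<\cF(1)$ therefore persists for some $\sigma_3>0$ and $\beta>0$.

The change of variables $y\mapsto y+s\Theta_3(y)e_2$ in (\ref{FI}) gives the usual relation $\cF'(t)=-F_3\cdot e_2$. So $F_3\cdot e_2<0$ for some $t\in(t_1,1)$, and we may take $c=t_1/2$.
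\end{proof}

\end{document}
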